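\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\stress}{stress}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\pad}{pad}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}
\title{An Additive Approximation Scheme for Kamada--Kawai Multidimensional Scaling of Arbitrary Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
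The Kamada--Kawai stress of a map from a finite metric space into $\RR^k$ is the mean squared relative error of its pairwise distances. It is a standard objective in graph drawing and multidimensional scaling. Known approximation algorithms deteriorate with the aspect ratio $\Delta$ of the input: they either take time exponential in $\Delta$, or guarantee only $\widetilde O(\log\Delta)\cdot\OPT^{\Omega(1)}+\eps$. We remove the dependence on $\Delta$. For every $n$-point metric and every $k$, we compute an embedding of stress at most $\OPT+\eps$ in time $2^{\poly(1/\eps)}\cdot n^2$.

Two lower bounds accompany the algorithm. Quadratically many distance queries are necessary. Moreover, under the Small-Set Expansion Hypothesis, it is NP-hard to achieve small constant additive error if the input may violate the triangle inequality.
\end{abstract}

\section{Introduction}

\paragraph{Problem statement and motivation.}
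Let $(X,d)$ be a metric space on $n\ge2$ points, and let $k$ be a positive integer. The Kamada--Kawai problem~\cite{KK89} asks for an embedding $x:X\to\RR^k$ that minimizes
\begin{equation}\label{eq:stress}
\stress_d(x)=\frac1{n^2}\sum_{i\ne j}\left(1-\frac{\|x_i-x_j\|}{d(i,j)}\right)^2 .
\end{equation}
We write $\OPT$ for the minimum. A constant map shows that $\OPT\le1$.

Demaine et al.~\cite{DHKLU21} proved that the problem is NP-hard. For fixed $k$, they achieved stress $\OPT+\eps$ in time $n^2\cdot2^{\poly(\Delta/\eps)}$, where $\Delta$ is the ratio of the largest to the smallest distance. However, metrics that have good low-dimensional embeddings typically have $\Delta=n^{\Omega(1)}$. This led Bakshi et al.~\cite{BCHJL} to ask for an approximation algorithm that is efficient at large aspect ratio. They gave a partial answer: stress $\widetilde O(\log\Delta)\cdot\OPT^{\Omega(1)}+\eps$ in time $n^{O(1)}\cdot2^{\poly(\log\Delta/\eps)}$. To our knowledge, it has remained open whether $\OPT+\eps$ is achievable in polynomial time, even for $k=1$ and shortest path metrics of unweighted graphs.

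\paragraph{Our results.}
We resolve this question, with a running time that is linear in the size of the distance matrix.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an $n$-point metric space $(X,d)$, a dimension $k$, and $\eps\in(0,1)$, performs $2^{\poly(1/\eps)}\cdot n^2$ operations and, with probability at least $2/3$, outputs $x:X\to\RR^k$ with $\stress_d(x)\le\OPT+\eps$.\footnote{An operation is a distance query, a comparison, a uniform random draw, or an arithmetic operation on reals, including square roots and logarithms. Only the first $O(\eps^{-2})$ coordinates of the output are non-zero, and only these are written.}
\end{theorem}

Neither the running time nor the error depends on $\Delta$ or $k$. As in~\cite{DHKLU21,BCHJL}, the guarantee has an additive term. The polynomial in the exponent has a large degree, which we have not tried to reduce.

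The two earlier algorithms also accept dissimilarities that violate the triangle inequality. Ours does not, and the next theorem gives the reason.

\begin{theorem}[Informal version of Theorems~\ref{thm:sse} and~\ref{thm:query}]\label{thm:lb}
Assuming the Small-Set Expansion Hypothesis, there is $\eps_0>0$ such that additive error $\eps_0$ is NP-hard to achieve for non-metric inputs, even if $k=1$ and $\Delta=O(n^2)$. For metric inputs, finding an embedding of stress at most $\OPT+1/10$ requires $\Omega(n^2)$ distance queries.
\end{theorem}

\paragraph{Technical contribution for the approximation scheme.}
Our starting point is the min-sum clustering scheme of Karthik, Lee, Rabani, Schwiegelshohn, and Zhou~\cite{KLRSZ26}, which builds on~\cite{FKKR03}. Its key idea is a way to handle an input with many scales. One enumerates proxies for a few centers of mass of the optimal solution, and these account for the interactions across scales. The interactions among close points become a dense constraint satisfaction problem (CSP) once the points are suitably weighted, as in~\cite{FK98}.

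We follow this plan. We choose constantly many heavy balls, and enumerate their approximate centers of mass in an optimal embedding. Each point is then located relative to a nearby center, in its own unit of length. This leaves constantly many candidate positions per point, whatever the aspect ratio.

The obstacle is that the terms of~\eqref{eq:stress} are unbounded. One pair at distance $n^{-2}$ that is placed at distance $1$ ruins a solution, so even a tiny set of pairs cannot simply be ignored. We overcome this with two new tools.

The first is a smoothing theorem. We raise all distances that are below a constant fraction $\delta$ of the local unit of length, and solve this relaxed instance. We then show that \emph{any} solution can be converted back to the original metric with small loss. The conversion selects a scale at which the solution oscillates little, makes the solution constant on the cells of a random partition, and interpolates through local centers of mass near cell boundaries. The interpolation is steep where the volume of balls grows fast. In just those places, few pairs are close enough to be affected.

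The second tool solves the relaxed instance. Since $\delta=2^{-\poly(1/\eps)}$, a dense CSP algorithm would take doubly exponential time. We instead cut the space recursively. After weighting each point by its inverse distance to the cut, the pairs separated by a cut form a dense CSP. The average weight is only polylogarithmic in $1/\delta$, which gives a singly exponential running time.

\paragraph{Technical contribution for the lower bounds.}
Without the triangle inequality, a negligible fraction of the pairs can encode the Laplacian of an arbitrary graph. We use the other pairs to force a nearly balanced, nearly two-valued embedding. A good embedding then yields a sparse balanced cut, and we apply a hardness result of Raghavendra, Steurer, and Tulsiani~\cite{RST12}. For the query bound, we hide one very short distance in a uniform metric.

\paragraph{Further motivation.}
Objective~\eqref{eq:stress} underlies stress-based graph layout~\cite{KK89,GKN04}. There $d$ is a shortest path metric, and $\Delta$ is the diameter of the graph. Already for a square grid, the running time in~\cite{DHKLU21} is exponential in a power of $n$. At such diameters, the guarantee in~\cite{BCHJL} exceeds the trivial bound of $1$ whenever $\OPT$ is a positive constant.

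\paragraph{Related work.}
Bartal, Fandina, and Neiman~\cite{BFN19} obtain $\OPT+O(1/k)$ by semidefinite programming and random projection. Anderson, Bakshi, and Hopkins~\cite{ABH25} give an additive scheme for a different objective, $\sum(d(i,j)-\|x_i-x_j\|)^2$, with error $\eps\sum d(i,j)^2$. Such an error gives no control over short distances. Approximation schemes for the number of violated distances appear in~\cite{Fan26,FED26}. Worst-case distortion in fixed dimension is hard to approximate within polynomial factors~\cite{MS10}.

Several of our ingredients are known. The centers form a density net~\cite{CDG06}, a tool from the study of embeddings with slack~\cite{KSW04,ABN11}. The random partition is that of~\cite{CKR01}, with the volume growth analysis of~\cite{FRT03}. Interpolating across random partitions is an idea of Lee and Naor~\cite{LN05}, and selecting a cheap scale by averaging resembles Baker's technique~\cite{Bak94}. Our CSP algorithm applies exhaustive sampling and a hybrid argument~\cite{AKK95,GGR98} recursively, in the spirit of~\cite{CP05}.

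\section{The Approximation Scheme}

\subsection{Preliminaries}

Balls $B(i,t)$ are closed, and constants in $O(\cdot)$ are absolute. A pair is an ordered pair of distinct points, unless written $\{i,j\}$. For any positive symmetric function $D$ on pairs, define $\stress_D$ as in~\eqref{eq:stress}, and call $\|x_i-x_j\|/D(i,j)$ the \emph{stretch} of $(i,j)$. The minimum stress is attained, by compactness.

Fix a sufficiently small $\eta=\Theta(\eps^2)$ such that $1/\eta\ge1000$ is an integer, and put
$$
T=\eta^{-10},\qquad H=T+3,\qquad \delta=2^{-H}.
$$
Note that $\delta\le\eta^{10}$. The following observation, essentially from~\cite{BFN19}, lets us assume that $k\le1/\eta$.

\begin{lemma}\label{lem:dim}
If $k>1/\eta$, the optimum in dimension $1/\eta$ is at most $\OPT+4\eta$.
\end{lemma}
\begin{proof}
Multiply an optimal embedding by a $(1/\eta)\times k$ matrix of independent $N(0,\eta)$ entries. A stretch $\rho$ becomes $\zeta\rho$, where $\zeta\ge0$, $\E\zeta^2=1$, and $2-2\E\zeta=\E(1-\zeta)^2\le\E(1-\zeta^2)^2=2\eta$. Hence $\E(1-\zeta\rho)^2\le(1-\rho)^2+2\eta\rho$. The stretches sum to at most $2n^2$, because $\OPT\le1$.
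\end{proof}

For $0<\alpha\le1/2$, let $r_\alpha(i)>0$ be the least $t$ with $|B(i,t)|\ge\lceil\alpha n\rceil+1$. The function $r_\alpha$ is $1$-Lipschitz, and fewer than $\alpha n$ points $j\ne i$ satisfy $d(i,j)<r_\alpha(i)$. Our local unit of length is $r=r_\eta$, and we write $s_t=2^{-t}r$. A pair is \emph{close} if $d(i,j)<\max\{r(i),r(j)\}$. There are at most $2\eta n^2$ close pairs.

Throughout Section 2, the \emph{relaxed distance} and the \emph{energy} of a point are
$$
D(i,j)=\max\{d(i,j),\,\delta r(i),\,\delta r(j)\},\qquad
e_x(i)=\sum_{j\ne i}\frac{\|x_i-x_j\|^2}{D(i,j)^2}.
$$

\begin{lemma}\label{lem:relax}
We have $\min_x\stress_D(x)\le\OPT+2\eta$. Every embedding $x$ satisfies $\sum_i e_x(i)\le2(1+\stress_D(x))n^2$.
\end{lemma}
\begin{proof}
Passing from $d$ to $D$ affects only close pairs and lowers their stretch. This raises the cost of such a pair by at most $1$. The second assertion follows from $\rho^2\le2+2(1-\rho)^2$.
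\end{proof}

Given a partition of $X$ into cells, let $\pad(i)$ be the distance from $i$ to the nearest point in another cell, or $\infty$ if there is none.

\begin{lemma}\label{lem:partition}
Let $\sigma:X\to\RR_{>0}$ be $\frac1{10}$-Lipschitz, and put
$$
g_\sigma(i)=1+\ln\frac{|B(i,3\sigma(i))|}{|B(i,\sigma(i)/2)|}.
$$
There is a random partition of $X$ with the following properties.
\begin{enumerate}
\item If $i,j$ share a cell, then $d(i,j)\le5\sigma(i)$.
\item For all $i$ and $\tau>0$, $\Pr[\pad(i)\le\tau\sigma(i)]\le4\tau g_\sigma(i)$.
\end{enumerate}
Its restriction to a non-empty set $Q$ can be sampled in time $O(n|Q|)$.
\end{lemma}
\begin{proof}
Draw $\beta\in[1,2]$ and an ordering of $X$, uniformly and independently. Assign $i$ to the first $c$ with $d(i,c)\le\beta\sigma(c)$. The cell of $c$ has diameter at most $4\sigma(c)$, and its points have $\sigma(i)\ge0.8\sigma(c)$. This gives the first property.

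For the second, we may assume that $\tau\le1/4$. Let $B=B(i,\tau\sigma(i))$. Say that $c$ \emph{touches} if $\beta\ge a_c:=d(c,B)/\sigma(c)$, and \emph{covers} if $B\subseteq B(c,\beta\sigma(c))$. If $\pad(i)\le\tau\sigma(i)$, then the first touching point does not cover.

All $m_0$ points of $B(i,\sigma(i)/2)$ always cover. List them first, followed by the other points with $a_c\le2$ in non-decreasing order of $a_c$. A listed point satisfies $d(i,c)\le2\sigma(c)+\sigma(i)/4$, so $d(i,c)\le3\sigma(i)$ and $\sigma(c)\ge0.7\sigma(i)$. It touches without covering only if $\beta$ lies in an interval of length $2\tau\sigma(i)/\sigma(c)\le3\tau$. If the $m$th listed point touches, so do its predecessors in the list, and thus it is the first touching point with probability at most $1/m$. Summing $3\tau/m$ over $m_0<m\le|B(i,3\sigma(i))|$ completes the proof.
\end{proof}

\subsection{Overview}

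The algorithm has four stages. The first three solve the relaxed instance, and the fourth returns to the original metric.

\paragraph{Stage 1: center approximation.}
Let $Z$ be the set of points of the lattice $(\delta^2/k)\mathbb Z^k$ of norm at most $\delta^{-2}$. Then $|Z|=2^{\poly(1/\eta)}$. Rounding coordinates toward zero maps any vector of norm at most $\delta^{-2}$ into $Z$, moves it by at most $\delta^2$, and does not increase its norm.

\begin{definition}
A \emph{frame} is a map $p:X\to\RR^k$ such that for all $i,j$,
\begin{equation}\label{eq:frame}
\|p_i-p_j\|\le\frac7\eta\bigl(d(i,j)+2r(i)+2r(j)\bigr).
\end{equation}
Its \emph{alphabets} are $Y_i=p_i+r(i)Z$. An embedding $x$ is \emph{admissible} for $p$ if $x_i\in Y_i$ for all $i$.
\end{definition}

\begin{theorem}\label{thm:frames}
In time $2^{\poly(1/\eta)}n^2$ one can list $2^{\poly(1/\eta)}$ frames, one of which has an admissible embedding $x^\circ$ with
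\begin{equation}\label{eq:good}
\stress_D(x^\circ)\le\OPT+O(\eta),\qquad
\sum_i\frac{\|x^\circ_i-p_i\|^2}{r(i)^2}=O(n/\eta).
\end{equation}
\end{theorem}

\paragraph{Stage 2: decomposition into dense instances.}
For each frame, we express the search for an admissible embedding in the following form.

\begin{definition}
A \emph{layered CSP} with parameter $q\ge1$ consists of the following.
\begin{itemize}
\item Alphabets $Y_i$ of size at most $q$ for $i\in X$, and pair costs $f_{ij}(y,z)=f_{ji}(z,y)\ge0$.
\item A tree of depth $H+1$ whose nodes are subsets of $X$. The root is $X$, the leaves are singletons, and the children of a node partition it. A node may have only one child.
\item For each internal node $Q$, a non-empty list of at most $q$ \emph{envelopes}. An envelope is a family of functions $w_i:Y_i\to[1,q]$, $i\in Q$, such that $f_{ij}(y,z)\le w_i(y)w_j(z)$ whenever $i,j$ lie in different children of $Q$.
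\end{itemize}
For an assignment $x$, put
$$
\cost(x)=\sum_{\{i,j\}}f_{ij}(x_i,x_j),\qquad
\vol(x)=\sum_{Q\text{ internal}}\ \min_w\Bigl(\sum_{i\in Q}w_i(x_i)\Bigr)^2,
$$
where the minimum is over the list of $Q$.
\end{definition}

\begin{theorem}\label{thm:decompose}
Given a frame, one can construct in expected time $2^{\poly(1/\eta)}n^2$ a random layered CSP on its alphabets, with $q=2^{\poly(1/\eta)}$, such that:
\begin{enumerate}
\item Every admissible $x$ satisfies $0\le\stress_D(x)-2\cost(x)/n^2\le\eta$.
\item Every fixed admissible $x^\circ$ obeying~\eqref{eq:good} satisfies $\E\vol(x^\circ)=O(H^5\eta^{-2}n^2)$.
\end{enumerate}
\end{theorem}

\paragraph{Stage 3: assignment of points.}
This stage solves the layered CSP. Here we count an evaluation of a pair cost or an envelope as one operation.

\begin{theorem}\label{thm:csp}
Given a layered CSP and $\theta\in(0,1)$, one can compute in time
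$n^2\exp\bigl(O(H\theta^{-2}\log^2(2q/\theta))\bigr)$
a random assignment $\hat x$ such that $\E\cost(\hat x)\le\cost(x)+10\theta\vol(x)$ for every assignment $x$.
\end{theorem}

\paragraph{Stage 4: smoothing.}
The last stage repairs the pairs whose distance was raised.

\begin{theorem}\label{thm:smooth}
Given any embedding $x$ with $\stress_D(x)\le1$, one can compute in time $\poly(1/\eta)\,n^2$ a random embedding $x'$ with $\E\stress_d(x')\le\stress_D(x)+O(\sqrt\eta)$.
\end{theorem}

We first deduce the main result, and then prove these four theorems in order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dim}, assume that $k\le1/\eta$. For every frame listed in Stage 1, run Stages 2 and 3 with $\theta=\eta^3/H^5$. For the frame satisfying~\eqref{eq:good}, the result $\hat x$ obeys
$$
\E\stress_D(\hat x)\le\eta+\stress_D(x^\circ)+\frac{20\theta}{n^2}\E\vol(x^\circ)\le\OPT+O(\eta).
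$$
Among all the results and the constant map, select one of least $\stress_D$, and apply Stage 4 to it. The output $x'$ satisfies $\E[\stress_d(x')-\OPT]=O(\sqrt\eta)\le\eps/10$. This random variable is non-negative, so it exceeds $\eps$ with probability at most $1/10$.

The expected running time is at most $2^{\poly(1/\eps)}n^2$. Aborting at ten times this bound adds at most $1/10$ to the failure probability.
\end{proof}

\subsection{Center Approximation}

\paragraph{The algorithm.}
Scan the points in non-decreasing order of $r$. Select $c$ as a center if $B_c=B(c,r(c))$ is disjoint from the balls of the earlier centers. Each ball has more than $\eta n$ points, so there are fewer than $1/\eta$ centers. Every $i$ has a center $c(i)$ with
$$
r(c(i))\le r(i),\qquad d(i,c(i))\le2r(i).
$$
Take $c(i)=i$ if $i$ is a center. Compute a minimum spanning tree of the centers under $d$, and root it. For every labeling of its edges by elements of $Z$, define $p$ as follows. The root is placed at the origin. If $c$ has parent $c'$ and their edge has label $z$, then $p_c=p_{c'}+d(c,c')z$. Finally, $p_i=p_{c(i)}$. Output the maps that satisfy~\eqref{eq:frame}.

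\begin{proof}[Proof of Theorem~\ref{thm:frames}]
There are at most $|Z|^{1/\eta}$ labelings, which gives the running time. Let $x^*$ minimize $\stress_D$. Its stress is at most $1$, so its total energy is at most $4n^2$. Let $\mu_c$ be the center of mass of $x^*$ on $B_c$, and write $x_i^*=\mu_{c(i)}+r(i)z_i$.

Every $v\in B_{c(i)}\setminus\{i\}$ has $D(i,v)\le3r(i)$. Jensen's inequality gives $\|z_i\|^2\le9e_{x^*}(i)/(\eta n)$, so
\begin{equation}\label{eq:offsets}
\sum_i\|z_i\|^2\le36n/\eta.
\end{equation}
Distinct centers $c,c'$ satisfy $d(c,c')>\max\{r(c),r(c')\}$. Thus $D\le3d(c,c')$ on $B_c\times B_{c'}$, and averaging over this product gives
\begin{equation}\label{eq:centers}
\|\mu_c-\mu_{c'}\|\le6d(c,c')/\eta.
\end{equation}
We also record that every pair satisfies
\begin{equation}\label{eq:units}
r(i),r(j)\le D(i,j)/\delta,\qquad
d(c(i),c(j))\le d(i,j)+2r(i)+2r(j)\le5D(i,j)/\delta.
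\end{equation}

First, reset $z_i$ to $0$ whenever $\|z_i\|>\delta^{-2}$. By~\eqref{eq:offsets}, this moves at most $36\delta^4n/\eta$ points. If $i$ is moved, the new stretch of $(i,j)$ is at most $(30/\eta+\|z_j\|)/\delta$, so the pairs containing $i$ cost $O(n\eta^{-2}\delta^{-2})$ in total. The stress therefore grows by $O(\delta^2/\eta^3)=O(\eta)$.

Next, round each $z_i$ to $\bar z_i\in Z$. Label the edge from $c$ to its parent $c'$ by the rounding of $(\mu_c-\mu_{c'})/d(c,c')$, as~\eqref{eq:centers} permits. The tree path between any two centers $c,c'$ has fewer than $1/\eta$ edges, each of length at most $d(c,c')$. Hence the resulting map $p$ satisfies
$$
\|(p_c-p_{c'})-(\mu_c-\mu_{c'})\|\le\delta^2d(c,c')/\eta.
$$
Together with~\eqref{eq:centers}, this shows that $p$ is a frame. Put $x_i^\circ=p_i+r(i)\bar z_i$. By~\eqref{eq:units}, rounding changes each stretch by at most $5\delta/\eta+2\delta\le\eta$. By Minkowski's inequality, it changes the square root of the stress by at most $\eta$. Lemma~\ref{lem:relax} and~\eqref{eq:offsets} now give~\eqref{eq:good}.
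\end{proof}

\subsection{Decomposition into Dense Instances}

Fix a frame. By~\eqref{eq:frame} and~\eqref{eq:units}, all stretches of an admissible embedding are at most $3\delta^{-3}$. Let $\alpha=\delta^7$, and call a pair \emph{rare} if $d(i,j)<\max\{r_\alpha(i),r_\alpha(j)\}$. Define $f_{ij}=0$ for rare pairs, and
$$
f_{ij}(y,z)=\bigl(1-\|y-z\|/D(i,j)\bigr)^2
$$
for all others. Rare pairs contribute at most $2\alpha\cdot9\delta^{-6}\le\eta$ to the stress. This proves the first assertion of Theorem~\ref{thm:decompose}.

\paragraph{The tree.}
Split a node $Q$ of depth $t<H$ using a fresh partition from Lemma~\ref{lem:partition} with $\sigma=s_t/10$. Split a node of depth $t=H$ into singletons. Call a pair in $Q$ \emph{active} if it is not rare and its points lie in different children. For $i\in Q$, define the weight
$$
\lambda_i=\max\bigl(\{1\}\cup\{s_t(i)/D(i,j):(i,j)\text{ is active}\}\bigr)\in[1,1/\delta].
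$$
Let $\Lambda=200H^2$. Redraw the split of $Q$ until $\sum_{i\in Q}\lambda_i\le2\Lambda|Q|$.

\begin{lemma}\label{lem:weights}
Given $Q$, each draw is accepted with probability at least $1/2$, and the accepted draw satisfies $\E\lambda_i\le2\Lambda$ for every $i\in Q$.
\end{lemma}
\begin{proof}
By Markov's inequality, it suffices to prove $\E\lambda_i\le\Lambda$ for a single draw. If $t=H$, then $\lambda_i=1$. If $t<H$ and $r_\alpha(i)>\sigma(i)/2$, then $\lambda_i\le20$. In the remaining case, $g_\sigma(i)\le1+\ln(1/\alpha)\le6H$. For $z>1$, the event $\lambda_i\ge z$ implies $\pad(i)\le10\sigma(i)/z$. Therefore
$$
\E\lambda_i\le1+\int_1^{1/\delta}\frac{240H}{z}\,dz\le\Lambda.\qedhere
$$
\end{proof}

\paragraph{The envelopes.}
An envelope of a node $Q$ of depth $t$ is specified by reference points $(h_i)_{i\in Q}$ and an integer $A\in[1,7\delta^{-3}]$. At the root, take $h_i=p_i$. At any other node, fix $i_0\in Q$ and let all $h_i$ equal a common point $h\in p_{i_0}+2r(i_0)Z$. List all such choices, setting
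$$
a_i(y)=\frac{20}\eta+\frac{\|y-h_i\|}{s_t(i)},\qquad
w_i(y)=2\lambda_i\left(A+\frac{a_i(y)^2}{A}\right).
$$

If $t\ge1$, Lemma~\ref{lem:partition} gives, for distinct $i,j\in Q$,
\begin{equation}\label{eq:cell}
d(i,j)\le s_t(i)\le\tfrac12r(i),\qquad r(j)\le\tfrac32r(i),\qquad D(i,j)\le\tfrac32s_t(i).
\end{equation}
By~\eqref{eq:frame}, all alphabets in $Q$ then lie in the ball of radius $2\delta^{-2}r(i_0)$ around $p_{i_0}$. It follows that $1\le a_i(y)\le7\delta^{-3}$ for $y\in Y_i$. These bounds also hold at the root. Thus $w_i\ge1$, and some $q=2^{\poly(1/\eta)}$ bounds the values of $w_i$, the alphabet sizes, and the list sizes.

\begin{lemma}\label{lem:envelope}
Every listed family $w$ is an envelope.
\end{lemma}
\begin{proof}
It suffices to consider an active pair $(i,j)$. We have $s_t(i)/D(i,j)\le\lambda_i$. Since $s_t$ is $1$-Lipschitz, also $s_t(i)/D(i,j)\le\lambda_j+1\le2\lambda_j$. By symmetry, each of $s_t(i)$, $s_t(j)$, and $d(i,j)$ is at most $\sqrt{2\lambda_i\lambda_j}\,D(i,j)$.

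At the root $s_0=r$, so~\eqref{eq:frame} gives $\|h_i-h_j\|\le(35/\eta)\sqrt{2\lambda_i\lambda_j}\,D(i,j)$. At other nodes $h_i=h_j$. In both cases the stretch $\|y-z\|/D(i,j)$ is at most $\sqrt{2\lambda_i\lambda_j}\,(a_i(y)+a_j(z))$. This bound is at least $1$, so
$$
f_{ij}(y,z)\le4\lambda_i\lambda_j\bigl(a_i(y)^2+a_j(z)^2\bigr)\le w_i(y)w_j(z).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decompose}]
Each level of the tree takes expected time $O(n^2)$ to build. It remains to bound $\E\vol(x^\circ)$. Abbreviate $a_i=a_i(x_i^\circ)$.

At the root, \eqref{eq:good} gives $n\sum_i a_i^2=O(n^2/\eta^2)$. At another node $Q$, choose $h$ nearest to the center of mass of $x^\circ$ on $Q$. Their distance is at most $2\delta^2r(i_0)$, which is at most $s_t(i)$ for all $i\in Q$. By Jensen's inequality and~\eqref{eq:cell},
$$
|Q|\sum_{i\in Q}a_i^2=O\Bigl(\frac{|Q|^2}{\eta^2}+\sum_{i\in Q}e_{x^\circ}(i)\Bigr).
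$$
By Lemma~\ref{lem:relax}, these quantities sum to $O(n^2/\eta^2)$ over any one level.

Put $L=\sum_{i\in Q}\lambda_i$ and $K=\sum_{i\in Q}\lambda_ia_i^2$, and choose $A=\lceil\sqrt{K/L}\rceil\le2\sqrt{K/L}$. Then
$$
\Bigl(\sum_{i\in Q}w_i(x_i^\circ)\Bigr)^2=4(AL+K/A)^2\le36LK\le72\Lambda|Q|K.
$$
Our choice of reference points did not depend on the split of $Q$. By Lemma~\ref{lem:weights}, the expectation of the right-hand side, given $Q$, is at most $144\Lambda^2|Q|\sum_{i\in Q}a_i^2$. Summing over the $H+1$ levels yields $O(H^5\eta^{-2}n^2)$.
\end{proof}

\subsection{Assignment of Points}

\paragraph{The algorithm.}
Let $m=\lceil\theta^{-2}\ln(4q/\theta)\rceil$ and $M=\lceil q\ln(2mq/\theta)\rceil$. For each internal node $Q$, draw $m$ blocks of $M$ independent uniform points of $Q$. These blocks are drawn once and reused in all recursive calls. Order the children of $Q$ as $Q_1,\dots,Q_b$. For $i\in Q_a$, put $J_i=Q_{a+1}\cup\dots\cup Q_b$.

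A \emph{guess} at $Q$ consists of a listed envelope $w$, a multiple $\widehat W$ of $\theta|Q|$ in $[|Q|,2q|Q|]$, a point $j_\nu$ from each block $\nu$, and labels $z^\nu\in Y_{j_\nu}$. It defines
\begin{equation}\label{eq:estimate}
\phi_i(y)=\widehat W\left(\frac1m\sum_{\nu:\,j_\nu\in J_i}\frac{f_{ij_\nu}(y,z^\nu)}{w_{j_\nu}(z^\nu)}+\theta w_i(y)\right).
\end{equation}
This is intended as an upper estimate of the cost between $i$ and the later children.

The recursive procedure takes a node $Q$ and arbitrary functions $\psi_i:Y_i\to\RR$, $i\in Q$. It aims to minimize
$$
\val_{Q,\psi}(z)=\sum_{i\in Q}\psi_i(z_i)+\sum_{\{i,j\}\subseteq Q}f_{ij}(z_i,z_j).
$$

\medskip\noindent\textsc{Solve}$(Q,\psi)$:
\begin{enumerate}
\item If $Q$ is a leaf, return an optimal label.
\item For each guess, construct an assignment $z$ as follows. For $a=1,\dots,b$, let $z$ on $Q_a$ be the output of \textsc{Solve}$(Q_a,\psi')$, where
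$$
\psi'_i(y)=\psi_i(y)+\sum_{j\in Q_1\cup\dots\cup Q_{a-1}}f_{ij}(y,z_j)+\phi_i(y).
$$
\item Return the constructed assignment of least $\val_{Q,\psi}$.
\end{enumerate}
The algorithm outputs \textsc{Solve}$(X,0)$.

For the analysis, fix an assignment $x$. Given a guess at $Q$, define
$$
F_i(y)=\sum_{j\in J_i}f_{ij}(y,x_j),\qquad
\err(Q)=\sum_{i\in Q}\Bigl(\max_{y\in Y_i}\bigl[F_i(y)-\phi_i(y)\bigr]+\phi_i(x_i)-F_i(x_i)\Bigr).
$$

\begin{lemma}\label{lem:guess}
Let $w$ be a listed envelope of $Q$, and let $W=\sum_{i\in Q}w_i(x_i)$. One can designate a guess at $Q$, depending on the blocks and on auxiliary coins, such that $\E\err(Q)\le10\theta W^2$.
\end{lemma}
\begin{proof}
Use $w$, and take $\widehat W\in[W,(1+\theta)W]$. Accept each sampled point $j$ independently with probability $w_j(x_j)/q\ge1/q$. Let $j_\nu$ be the first accepted point of block $\nu$, or its first point if none is accepted. Set $z^\nu=x_{j_\nu}$.

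Except with probability $me^{-M/q}\le\theta/(2q)$, every block has an accepted point. Conditioned on this, the $j_\nu$ are independent and equal $j$ with probability $w_j(x_j)/W$. The first term in the parentheses of~\eqref{eq:estimate} is then an average of $m$ independent variables in $[0,w_i(y)]$ with mean $F_i(y)/W$.

Fix $i$. By Hoeffding's inequality, this average is within $\theta w_i(y)$ of its mean for all $y\in Y_i$, except with probability $2qe^{-2\theta^2m}\le\theta/(2q)$. When both events hold, $F_i(y)\le Ww_i(y)$ gives
$$
F_i(y)\le\phi_i(y)\le F_i(y)+5\theta Ww_i(y)\qquad\text{for all }y\in Y_i.
$$
So $i$ contributes at most $5\theta Ww_i(x_i)$ to $\err(Q)$, except with probability $\theta/q$. It always contributes at most $5qW$, since $0\le F_i\le qW$ and $0\le\phi_i\le4qW$. As $w_i(x_i)\ge1$, its expected contribution is at most $10\theta Ww_i(x_i)$. Sum over $i$.
\end{proof}

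\begin{proof}[Proof of Theorem~\ref{thm:csp}]
At each internal node, designate a guess using Lemma~\ref{lem:guess} and the envelope attaining the minimum in $\vol(x)$. Fix all random choices. Let $R(Q)$ be the sum of $\err$ over the internal nodes in the subtree of $Q$. We prove by induction that for \emph{every} $\psi$, the output of \textsc{Solve}$(Q,\psi)$ has value at most $\val_{Q,\psi}(x)+R(Q)$.

This is clear at a leaf. At an internal node, let $z$ be constructed from the designated guess. Let $z^{(a)}$ agree with $z$ on $Q_1,\dots,Q_a$ and with $x$ on the other children. Fix the labels outside $Q_a$ as in $z^{(a)}$. As a function of the labels $y$ on $Q_a$, the value $\val_{Q,\psi}$ is then a constant plus
$$
\val_{Q_a,\psi'}(y)+\sum_{i\in Q_a}\bigl(F_i(y_i)-\phi_i(y_i)\bigr).
$$
By induction, $\val_{Q,\psi}(z^{(a)})-\val_{Q,\psi}(z^{(a-1)})$ is at most $R(Q_a)$ plus the contribution of $Q_a$ to $\err(Q)$. Summing over $a$ completes the induction. Finally, $\E R(X)\le10\theta\vol(x)$.

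A node has at most $N=(2q^2/\theta)(Mq)^m$ guesses, so a node of depth $t$ is called at most $N^t$ times. Apart from recursive calls, a guess takes $O(qm|Q|^2)$ operations. The total is $O(HqmN^{H+1}n^2)$, which is within the stated bound.
\end{proof}

\subsection{Smoothing}

In this section we prove Theorem~\ref{thm:smooth}. Write $e=e_x$, so that $\sum_i e(i)\le4n^2$.

\paragraph{Choosing a scale.}
For $0\le t\le T$ and $i,v\in X$, allowing $v=i$, define
$$
\ell_t(i,v)=d(i,v)+s_t(i),\qquad
W_t(i)=\sum_v\frac1{\ell_t(i,v)^2},\qquad
h_t(i)=\frac1{W_t(i)}\sum_v\frac{x_v}{\ell_t(i,v)^2}.
$$
Thus $h_t(i)$ is a local center of mass. Since $r$ is $1$-Lipschitz, $\ell_t(i,v)\ge D(i,v)$ for $v\ne i$. We measure the oscillation of $x$ near $i$ by
$$
\osc_t(i)=\sum_v\frac{s_t(i)}{\ell_t(i,v)^3}\bigl(\|x_v-h_t(i)\|^2+\|x_v-x_i\|^2\bigr).
$$

\begin{lemma}\label{lem:scale}
Some $t\in\{1,\dots,T\}$ satisfies $\sum_i\osc_t(i)\le16n^2/T$.
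\end{lemma}
\begin{proof}
Fix $i$. Since $\ell_{t-1}(i,v)=\ell_t(i,v)+s_t(i)\le2\ell_t(i,v)$, we have
\begin{equation}\label{eq:increment}
\frac1{\ell_t(i,v)^2}-\frac1{\ell_{t-1}(i,v)^2}\ge\frac{s_t(i)}{2\ell_t(i,v)^3}.
\end{equation}
Let $V_t=\min_z\sum_v\|x_v-z\|^2/\ell_t(i,v)^2$. The minimum is attained at $h_t(i)$. Using this same point to bound $V_{t-1}$ from above, we obtain
$$
V_t-V_{t-1}\ge\sum_v\frac{s_t(i)}{2\ell_t(i,v)^3}\|x_v-h_t(i)\|^2.
$$
The terms of $\osc_t(i)$ involving $h_t(i)$ therefore sum over $t$ to at most $2V_T\le2e(i)$. Telescoping~\eqref{eq:increment} bounds the sum of the other terms by $2e(i)$. Hence $\sum_t\sum_i\osc_t(i)\le16n^2$.
\end{proof}

Compute such a $t$ and drop it from the notation, writing $h_i=h_t(i)$. Put $N(i)=B(i,s(i)/4)$. For $j\in N(i)$ and all $v$, we have
\begin{equation}\label{eq:compare}
s(j)\ge\tfrac34s(i),\qquad |\ell(j,v)-\ell(i,v)|\le2d(i,j)\le\tfrac12\ell(i,v).
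\end{equation}

\paragraph{The algorithm.}
\begin{enumerate}
\item Draw a partition from Lemma~\ref{lem:partition} with $\sigma=\eta s$. Put $b(i)=\eta^3\sigma(i)/g_\sigma(i)$ and $G=\{i:\pad(i)>b(i)\}$. Thus $\Pr[i\notin G]\le4\eta^3$.
\item Choose a representative for each cell $C$, independently. If $|C\setminus G|\le\eta|C|$, choose it uniformly from $C$. Otherwise, choose it uniformly from $C\setminus G$. Let $u(i)$ be the representative of the cell of $i$, and put $y_i=x_{u(i)}$.
\item Output $x'_i=\chi_iy_i+(1-\chi_i)h_i$, where
$$
\chi_i=\max\bigl(\{0\}\cup\{1-d(i,a)/b(a):a\in G\}\bigr).
$$
\end{enumerate}
Note that $u(i)\in N(i)$, and that $x'_i=y_i$ for $i\in G$. Given the partition, let $\omega_u$ be the expected number of points represented by $u$. Step 2 ensures that
\begin{equation}\label{eq:omega}
\omega_u\le1\ \text{ for }u\in G,\qquad \omega_u\le1/\eta\ \text{ for all }u.
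\end{equation}
Call a pair $(i,j)$ \emph{short} if $j\in N(i)$ and $i\in N(j)$, and \emph{long} otherwise.

\begin{lemma}\label{lem:long}
Long pairs contribute at most $\stress_D(x)+O(\sqrt\eta)$ to $\E\stress_d(x')$.
\end{lemma}
\begin{proof}
A long pair has $\min\{s(i),s(j)\}<4d(i,j)$, and hence $s(i),s(j)\le5d(i,j)$. Its points therefore lie in different cells. Their representatives $u,v$ satisfy $|d(u,v)-d(i,j)|\le50\eta\,d(i,j)$. Moreover, $\delta r(u)\le s(u)/8\le\frac34d(i,j)$, and likewise for $v$, so $D(u,v)=d(u,v)$.

Let $\rho_{uv}=\|x_u-x_v\|/D(u,v)$. The cost of $(i,j)$ under $y$ is then at most $(1-\rho_{uv})^2+O(\eta)(1+\rho_{uv}^2)$. Given the partition, the expected number of long pairs represented by $(u,v)$ is at most $\omega_u\omega_v$. By~\eqref{eq:omega}, $\E[\omega_u\omega_v]\le1+8\eta^3/\eta^2=1+8\eta$. Consequently,
\begin{equation}\label{eq:longy}
\E\sum_{(i,j)\text{ long}}\left(1-\frac{\|y_i-y_j\|}{d(i,j)}\right)^2\le(\stress_D(x)+O(\eta))n^2.
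\end{equation}

Now let $z=x'-y$. Long pairs have $\ell(i,j)\le6d(i,j)$, so
$$
\sum_{(i,j)\text{ long}}\frac{\|z_i-z_j\|^2}{d(i,j)^2}\le144\sum_iW(i)\|z_i\|^2\le144\sum_{i\notin G}W(i)\|x_{u(i)}-h_i\|^2.
$$
By Jensen's inequality and~\eqref{eq:compare},
$$
W(i)\|x_{u(i)}-h_i\|^2\le\sum_v\frac{\|x_{u(i)}-x_v\|^2}{\ell(i,v)^2}\le\tfrac94e(u(i)).
$$
Given the partition, the expectation of $\sum_{i\in C\setminus G}e(u(i))$ is at most $\eta\sum_{u\in C}e(u)$ in the first case of Step 2. It equals $\sum_{u\in C\setminus G}e(u)$ in the second case. Hence $\E\sum_{i\notin G}e(u(i))\le(\eta+4\eta^3)\cdot4n^2$, and
$$
\E\sum_{(i,j)\text{ long}}\frac{\|z_i-z_j\|^2}{d(i,j)^2}=O(\eta n^2).
$$
Combine this with~\eqref{eq:longy} by Minkowski's inequality, using $\stress_D(x)\le1$.
\end{proof}

For short pairs we need two estimates. The first controls the local centers of mass.

\begin{claim}\label{cl:hub}
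For every $i$, $\displaystyle\sum_{j\in N(i)\setminus\{i\}}\frac{\|h_i-h_j\|^2}{d(i,j)^2}=O(\osc(i))$.
\end{claim}
\begin{proof}
Since $\sum_v(x_v-h_i)/\ell(i,v)^2=0$, we have
$$
W(j)(h_j-h_i)=\sum_v\left(\frac1{\ell(j,v)^2}-\frac1{\ell(i,v)^2}\right)(x_v-h_i).
$$
By~\eqref{eq:compare}, the coefficient of $x_v-h_i$ has absolute value at most $32d(i,j)/\ell(i,v)^3$, and $W(j)\ge\frac49W(i)$. The Cauchy--Schwarz inequality gives
$$
\Bigl(\sum_v\frac{\|x_v-h_i\|}{\ell(i,v)^3}\Bigr)^2\le\osc(i)\sum_v\frac1{s(i)\ell(i,v)^3}\le\osc(i)\frac{W(i)}{s(i)^2}.
$$
Each summand in the claim is thus $O(\osc(i)/(s(i)^2W(i)))$. Finally, $s(i)^2W(i)\ge|N(i)|/2$.
\end{proof}

The second estimate controls the interpolation. If $\chi_i=0$, put $\kappa_{ij}=0$. Otherwise, fix $a\in G$ attaining the maximum that defines $\chi_i$, and put $\kappa_{ij}=\min\{1/d(i,j),1/b(a)\}$.

\begin{claim}\label{cl:cutoff}
For every $i$, $\displaystyle\|y_i-h_i\|^2\sum_{j\in N(i)\setminus\{i\}}\kappa_{ij}^2=O(\eta^{-8})\bigl(\osc(i)+\osc(u(i))\bigr)$.
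\end{claim}
\begin{proof}
Assume that $\chi_i>0$. Then $d(i,a)<\eta^3\sigma(a)$, so $\sigma(a)$ is within a factor $1.1$ of $\eta s(i)$, and $B(a,3\sigma(a))\subseteq N(i)$. Since $(1+\ln z)^2\le2z$ for $z\ge1$, the points of $B(a,\sigma(a)/2)$ contribute to $\sum_j\kappa_{ij}^2$ at most
$$
\frac{|B(a,\sigma(a)/2)|\,g_\sigma(a)^2}{\eta^6\sigma(a)^2}\le\frac{2|B(a,3\sigma(a))|}{\eta^6\sigma(a)^2}.
$$
Every other $j$ has $d(i,j)\ge\sigma(a)/4$. Therefore $\sum_j\kappa_{ij}^2=O(\eta^{-8})|N(i)|/s(i)^2$.

Write $u=u(i)$. For $v\in N(i)$, both $\ell(i,v)$ and $\ell(u,v)$ are at most $2s(i)$, and $s(u)\ge\frac34s(i)$. Thus
$$
\frac{|N(i)|}{s(i)^2}\|x_u-h_i\|^2\le\frac2{s(i)^2}\sum_{v\in N(i)}\bigl(\|x_v-x_u\|^2+\|x_v-h_i\|^2\bigr)=O(\osc(u)+\osc(i)).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:short}
Short pairs contribute $O(\eta)$ to $\E\stress_d(x')$.
\end{lemma}
\begin{proof}
We first show that
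\begin{equation}\label{eq:short}
\frac{\|x'_i-x'_j\|}{d(i,j)}\le\frac{\|h_i-h_j\|}{d(i,j)}+\kappa_{ij}\|y_i-h_i\|+\kappa_{ji}\|y_j-h_j\|.
\end{equation}
Suppose that $i,j$ share a cell, and assume by symmetry that $\chi_i\ge\chi_j$. The definition of $\chi$ gives $\chi_i-\chi_j\le\kappa_{ij}d(i,j)$. Now use
$$
x'_i-x'_j=(1-\chi_j)(h_i-h_j)+(\chi_i-\chi_j)(y_i-h_i).
$$
Suppose instead that they lie in different cells. If $\chi_i>0$ is attained at $a\in G$, then $B(a,b(a))$ lies in one cell and contains $i$, so $d(j,a)>b(a)$. Hence $\chi_i\le\kappa_{ij}d(i,j)$, and similarly $\chi_j\le\kappa_{ji}d(i,j)$. Now use
$$
x'_i-x'_j=(h_i-h_j)+\chi_i(y_i-h_i)-\chi_j(y_j-h_j).
$$

Square~\eqref{eq:short}, sum over short pairs, and apply Claims~\ref{cl:hub} and~\ref{cl:cutoff}. By~\eqref{eq:omega}, $\E\sum_i\osc(u(i))\le\eta^{-1}\sum_u\osc(u)$. Lemma~\ref{lem:scale} then gives
$$
\E\sum_{(i,j)\text{ short}}\frac{\|x'_i-x'_j\|^2}{d(i,j)^2}=O(\eta^{-9}n^2/T)=O(\eta n^2).
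$$
A pair of stretch $\rho$ costs at most $1+\rho^2$. Short pairs are close, so there are at most $2\eta n^2$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Add the bounds of Lemmas~\ref{lem:long} and~\ref{lem:short}. Choosing the scale takes $O(Tkn^2)$ operations, which dominates the other steps.
\end{proof}

\section{Lower Bounds}

We now prove the two parts of Theorem~\ref{thm:lb}.

\subsection{Preliminaries}

Consider a graph on $V$ with symmetric weights $\pi_{uv}\ge0$ that sum to $1$ over $V\times V$, and with no isolated vertices. Put $\mu(u)=\sum_v\pi_{uv}$. The expansion of a set $S$ is $\Phi(S)=\pi(S,V\setminus S)/\mu(S)$.

\begin{hypothesis}[Small-Set Expansion~\cite{RS10}]\label{hyp:sse}
For every $\xi>0$ there is $\nu>0$ such that it is NP-hard to distinguish graphs in which some set of measure $\nu$ has expansion at most $\xi$ from graphs in which all such sets have expansion at least $1-\xi$.
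\end{hypothesis}

\begin{theorem}[Raghavendra, Steurer, Tulsiani~\cite{RST12}]\label{thm:rst}
Assume Hypothesis~\ref{hyp:sse}. There is $c>0$ such that, for arbitrarily small $\gamma>0$, it is NP-hard to distinguish the following cases.
\begin{description}
\item[Completeness:] Some $S$ has $\mu(S)=1/2$ and $\Phi(S)\le\gamma$.
\item[Soundness:] Every $S$ with $1/10<\mu(S)\le1/2$ has $\Phi(S)\ge c\sqrt\gamma$.
\end{description}
\end{theorem}

\subsection{Conditional Lower Bound without the Triangle Inequality}

\begin{theorem}\label{thm:sse}
Assume Hypothesis~\ref{hyp:sse}. There is $\eps_0>0$ such that, for $k=1$ and positive symmetric dissimilarities of aspect ratio $O(n^2)$, it is NP-hard to approximate $\OPT$ within additive error $\eps_0$.
\end{theorem}
\begin{proof}
Fix $\gamma$ in Theorem~\ref{thm:rst} with $250\sqrt\gamma<c/5$. Fix $0<\beta\le10^{-4}$ with $\sqrt{2000\beta}<c/5$, and put $\lambda=\beta^2/(100\gamma)$. Given a graph, let $N=|V|^2$. We may assume that $|V|$ is large, and $o(1)$ refers to $|V|\to\infty$.

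\paragraph{Construction.}
Create anchors $a_1,\dots,a_N$. For each $v\in V$, create $\lceil\beta N\mu(v)\rceil$ copies, one of which is the \emph{leader} and is also denoted $v$. The dissimilarities are as follows.
\begin{itemize}
\item Anchors $a_s,a_t$ are at distance $|s-t|/N^2$. An anchor and a copy are at distance $1$.
\item A leader is at distance $1/N^2$ from the other copies of its vertex.
\item Distinct leaders $u,v$ with $\pi_{uv}\ge|V|^{-3}$ are at distance $1/\lfloor N\sqrt{\lambda\pi_{uv}}\rfloor$.
\item All remaining pairs of copies, called \emph{default} pairs, are at distance $2$.
\end{itemize}
There are $n\le2N$ points, the aspect ratio is $O(N^2)$, and only $O(N)$ pairs of copies are not default. Write $\Sigma(x)=n^2\stress_d(x)/N^2$.

\paragraph{Completeness analysis.}
Place $a_s$ at $s/N^2$. Place the copies of vertices in $S$ at $1$, and all other copies at $-1$. Pairs containing an anchor contribute $o(1)$ to $\Sigma$. Default pairs contribute $\beta^2/2+o(1)$. The remaining pairs contribute at most $8\lambda\pi(S,V\setminus S)+o(1)\le4\lambda\gamma+o(1)$. Thus $\Sigma\le0.55\beta^2$.

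\paragraph{Soundness analysis.}
Suppose that $\Sigma(x)\le0.6\beta^2$. Every stretch is at most $N+1$, so each copy is within $2/N$ of its leader. Translate to the origin an anchor whose pairs with the copies cost least. Then $\sum_i(1-|x_i|)^2\le0.3\beta^2N$, where $i$ ranges over the copies. Let $\sigma_i\in\{-1,1\}$ be the sign of the position of the leader of $i$, with zero counted as positive. It follows that
\begin{equation}\label{eq:signs}
\sum_i(x_i-\sigma_i)^2\le\beta^2N/2.
\end{equation}
In particular, $U=\{v\in V:|x_v|\le1/2\}$ has $\mu(U)\le4\beta$.

Let $p=\mu(\{v:\sigma_v=1\})$. Under the placement $\sigma$, default pairs cost $(p^2+(1-p)^2+o(1))\beta^2N^2$ in total. Minkowski's inequality and~\eqref{eq:signs} give
$$
\sqrt{p^2+(1-p)^2}\le\sqrt{0.6}+\sqrt\beta+o(1),
$$
so $1/4\le p\le3/4$. Hence for every $\tau\in(-1/2,1/2)$, both sides of the cut $\{v:x_v>\tau\}$ have measure at least $1/5$. This cut has weight at least $c\sqrt\gamma/5$. Let $\bar x_v$ be $x_v$ clipped to $[-1/2,1/2]$. Integrating over $\tau$ yields
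\begin{equation}\label{eq:coarea}
\sum_{u,v}\pi_{uv}|\bar x_u-\bar x_v|\ge2c\sqrt\gamma/5.
\end{equation}

On the other hand, the squared stretches of the $O(N)$ pairs of leaders sum to at most $(1.2\beta^2+o(1))N^2$. Those with $\pi_{uv}\ge|V|^{-3}$ have $d(u,v)^{-2}\ge\lambda N^2\pi_{uv}/2$, and the others have total weight $o(1)$. Therefore
$$
\sum_{u,v}\pi_{uv}(\bar x_u-\bar x_v)^2\le2.4\beta^2/\lambda+o(1)\le250\gamma.
$$
If $u,v\notin U$, then $|\bar x_u-\bar x_v|\in\{0,1\}$, so these pairs contribute at most $250\gamma$ to the sum in~\eqref{eq:coarea}. The other pairs have weight at most $8\beta$, and by Cauchy--Schwarz they contribute at most $\sqrt{2000\beta\gamma}$. This contradicts~\eqref{eq:coarea}, by the choice of $\gamma$ and $\beta$.

The two cases are thus separated by a gap of at least $\beta^2/80$ in $\OPT$. Take $\eps_0=\beta^2/200$.
\end{proof}

\subsection{Query Lower Bound for Metrics}

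\begin{theorem}\label{thm:query}
For every $k$ and all sufficiently large $n$, an algorithm that on every $n$-point metric outputs an embedding of stress at most $\OPT+1/10$ with probability at least $2/3$ makes more than $n^2/20$ distance queries in the worst case.
\end{theorem}
\begin{proof}
Let all distances be $1$, except for one uniformly random unordered pair at distance $n^{-2}$. This is a metric. Spacing the points evenly in $[0,2]$ and then merging the hidden pair shows that $\OPT\le1/3+o(1)$.

Fix the coins of an algorithm making at most $n^2/20$ queries, and let $x$ be its output when all answers are $1$. With probability at least $0.9-o(1)$, the hidden pair is not queried and the output is $x$. If $x$ places at least half of the pairs at distance less than $1/100$, its stress is at least $0.49-o(1)$, which is too large. Otherwise, with probability at least $0.4-o(1)$, the hidden pair is both unqueried and stretched by at least $n^2/100$, and the stress is $\Omega(n^2)$. In both cases the failure probability exceeds $1/3$. Averaging over the coins completes the proof.
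\end{proof}

\end{document}
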